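\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remi}{Remark}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\prism}{{\mathbf{\Delta}}}
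\newcommand{\crys}{{\mathrm{crys}}}
\newcommand{\syn}{{\mathrm{syn}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\FL}{\mathbf{VectF}^{\varphi,\mathrm{sd}}_{[0,h]}}
\newcommand{\Loc}{\mathbf{Loc}^{\mathrm{crys}}_{\mathbb{Z}_p,[0,h]}}
\newcommand{\DD}{\mathbb{D}_{\mathrm{crys}}}
\newcommand{\RX}{\mathrm{R}_{\mathfrak{X}}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Acrys}{\mathrm{A}_{\mathrm{crys}}}
\newcommand{\Bdr}{\mathrm{B}_{\mathrm{dR}}^+}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the prismatic classification of Fontaine--Laffaille modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fX$ be a smooth formal scheme over the Witt vectors of a perfect field of characteristic $p>2$. Imai, Kato and Youcis proved that in weights $[0,p-2]$ the categories of prismatic $F$-gauges, prismatic $F$-crystals, Fontaine--Laffaille modules and crystalline local systems are compatibly equivalent. We give a short proof. Its main step is that, modulo $E^p$, the Nygaard filtration is stable under the Euler operator $E\,d/dE$ and is therefore graded. Together with one successive approximation, this shows directly that their functor $\DD$ is an equivalence. No theorem of Fontaine--Laffaille theory is used, even over a point.
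\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $W$ be the ring of Witt vectors of a perfect field of characteristic $p>2$, and put $h=p-2$. Let $\fX$ be a smooth $p$-adic formal $W$-scheme, and write $X$ for its generic fiber. A crystalline $\Z_p$-local system on $X$ with Hodge--Tate weights in $[0,h]$ can be described by linear algebra on $\fX$ in three ways.

\head{Fontaine--Laffaille modules (\cite{FL82}, \cite{Fal89}):} These are the strongly divisible filtered $F$-crystals. They form a category $\FL(\fX_\crys)$, with a functor $T_\crys$ to local systems.

\head{Prismatic $F$-crystals (\cite{BS23}):} Those of height at most $h$ form a category $\Vect^\varphi_{[0,h]}(\fX_\prism)$. It contains the locally filtered free (lff) objects and is contained in the analytic ones, on which the \'etale realization $T_\et$ is defined.

\head{Prismatic $F$-gauges (\cite{Bha23}):} These are vector bundles on the stack $\fX^\syn$, and they have a forgetful functor $\RX$ to prismatic $F$-crystals. The preimage of $\Vect^\varphi_{[0,h]}(\fX_\prism)$ is written $\Vect_{[0,h]}(\fX^\syn)$.

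\medskip

Imai, Kato and Youcis constructed a functor $\DD$ from prismatic $F$-crystals to $F$-crystals with a filtration, and proved the following result \cite[Theorem 3.1]{IKY25}. Our purpose is to give a simpler proof of it.

\begin{thmi}[see Theorem \ref{thm:main}]\label{thmi:main}
The following diagram is $2$-commutative, and each of its arrows is a $\Z_p$-linear equivalence.
\begin{equation}\label{eq:diagram}\tag{$*$}
\begin{tikzcd}[column sep=large]
\Vect^{\varphi,\mathrm{lff}}_{[0,h]}(\fX_\prism)\arrow[d,hook]\arrow[ddrr,"\DD"] && \Vect_{[0,h]}(\fX^\syn)\arrow[ll,"\RX"']\arrow[dd,"\DD\circ\RX"]\\
\Vect^{\varphi}_{[0,h]}(\fX_\prism)\arrow[d,hook] &&\\
\Vect^{\varphi,\mathrm{an}}_{[0,h]}(\fX_\prism)\arrow[r,"T_\et"'] & \Loc(X) & \FL(\fX_\crys)\arrow[l,"T_\crys"]
\end{tikzcd}
\end{equation}
\end{thmi}

The original proof draws on several theories. The lff property is reduced, using a lemma of \cite{Hok24}, to the case of a point, which is taken from \cite{Gao19} and builds on \cite{GLS14}. Strong divisibility comes from a computation with filtered Cartier--Witt divisors, and Griffiths transversality from a comparison with Fontaine's rational functor. Commutativity uses Tsuji's theory of $\Ainf$-representations \cite{Tsu20}. That $\DD$ is an equivalence is then deduced by going around the diagram, using Faltings's full faithfulness theorem and the prismatic description of crystalline local systems \cite{DLMS24,GR24}.

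Of these inputs we keep only the last, and we use it only to show that $T_\et$ is an equivalence. The statements about $\DD$ and $\RX$, and the commutativity of \eqref{eq:diagram}, are proved without it. The full faithfulness of $T_\crys$ comes out as a consequence.

\head{The method.} Suppose that $\fX=\Spf(R)$ is small. Let $\fM$ be the value of a prismatic $F$-crystal on the Breuil--Kisin prism $R[[E]]$, let $N=\phi^*\fM$, and let $M$ be the value of the associated crystal on $R$. For $i\leqslant p$ one has $N/E^i=M[E]/E^i$. The Nygaard filtration is preserved by all maps of prisms. Differentiating this fact shows that it is stable under $E\,d/dE$, whence
\[
\Fil^iN/E^iN=\Fil^iM\oplus E\Fil^{i-1}M\oplus\dots\oplus E^{i-1}\Fil^1M.
\]
The lff property and strong divisibility are read off from this formula, and the derivatives in the other directions give Griffiths transversality (Proposition \ref{prop:key}).

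The second ingredient is a matrix computation which passes from a prism to its divided power envelope (Proposition \ref{prop:approx}). Applied to all transversal prisms at once, it inverts $\DD$. Applied to $\Ainf$, it compares $T_\et$ with $T_\crys$.

\begin{remi}
Our argument is related to earlier work as follows.
\begin{itemize}
\item The closest in strategy is W\"urthen \cite{Wur23}, who compares prismatic and crystalline descent data on a perfectoid cover and obtains an equivalence with a category of relative Breuil modules. Diaz-Wahl \cite{DW26} treats a semistable analogue. Hokaj \cite{Hok24} proves that $T_\crys$ is an equivalence by reduction to perfect residue fields, and \cite{TVX26} gives a derived equivalence for $\fX=\Spf(W)$.
\item Proposition \ref{prop:approx} is a version of a well-known approximation argument; see \cite{CL09}, \cite{Tsu20} and \cite{Wur23}. It is short here because we need it only for modules with an adapted basis. The language of windows is that of Zink and Lau (see \cite{Lau21}).
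\item Over a point and after inverting $p$, the fact that transversality determines the filtration is due to Breuil \cite{Bre97}. The integral consequence over a point is \cite[Theorem 4.1]{GLS14}, and related arguments with a Sen operator appear in \cite{GaL24} and \cite{Pha24}. What we add is the direct argument over $R$ in \S\ref{ss:key}.
\item The three auxiliary results of \S\ref{s:three} are known, and we include short proofs. For $F$-gauges we follow the idea of \cite{GL23} and \cite[Proposition 1.28]{IKY23}. The integrality argument in \S\ref{ss:etale} goes back to Fontaine \cite{Fon90}. Proposition \ref{prop:proj} is \cite[Remark 3.38]{DLMS24}, and our proof is an annihilator estimate in the spirit of \cite{LM20} and \cite{LL22}.
\end{itemize}
\end{remi}

\head{Notation and terminology.}
\begin{itemize}
\item[$\diamond$] The functors $T_\et$ and $T_\crys$ are covariant, and $\Z_p(-1)$ has Hodge--Tate weight $1$.
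\item[$\diamond$] $\Spf(R)\subseteq\fX$ is a \emph{small} open: it is connected and comes with a \emph{framing}, a $p$-completely \'etale map $W\langle t_1^{\pm1},\dots,t_m^{\pm1}\rangle\to R$. We put $\phi(t_j)=t_j^p$.
\item[$\diamond$] $(\fS,(E))$ is the Breuil--Kisin prism: $\fS=R[[u]]=R[[E]]$, with $E=u-p$ and $\phi(u)=u^p$. We also write $t_0=u$.
\item[$\diamond$] $\check R$ is the $p$-adic completion of the integral closure of $R$ in a universal pro-finite-\'etale cover of $R[1/p]$. Its period rings are $\Ainf$, $\Acrys$ and $\Bdr$. We view $\Ainf$ as a prism over $R$ with ideal $(\xi)=\ker(\theta\colon\Ainf\to\check R)$.
\item[$\diamond$] A filtered ring $B$ has $\Fil^iB=B$ for $i\leqslant0$. A \emph{filtered basis} $(e_\nu,r_\nu)$ of a filtered $B$-module $N$ is a finite basis $(e_\nu)$, with integers $r_\nu$, such that $\Fil^iN=\bigoplus_\nu\Fil^{i-r_\nu}B\cdot e_\nu$ for all $i$.
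\item[$\diamond$] A \emph{Breuil--Kisin module} over a prism $(A,(d))$ is a finite projective $A$-module $\fM$ with an injective linear map $\varphi_{\fM}\colon\phi^*\fM\to\fM$ whose cokernel is killed by $d^h$. Its \emph{Nygaard filtration} is $\Fil^i\phi^*\fM=\varphi_{\fM}^{-1}(d^i\fM)$.
\item[$\diamond$] Objects of $\Vect^\varphi_{[0,h]}(\fX_\prism)$ are crystals of Breuil--Kisin modules. Such an object is \emph{lff} if, locally on $\fX_\prism$, its Nygaard filtration has a filtered basis over $(A,d^\bullet A)$.
\end{itemize}

\section{Windows over a transversal prism}

In this section $(A,(d))$ is a \emph{transversal} prism, meaning that $A/d$ is $p$-torsion-free. Then $A$ and all $A/d^n$ are $p$-torsion-free and $p$-complete, and $A$ is $(p,d)$-adically complete. We compare Frobenius modules over $A$ and over its divided power envelope.

\subsection{The divided power envelope}
Let $S=S_A$ be the $p$-adic completion of the subring $A[d^n/n!:n\geqslant0]$ of $A[1/p]$. It is the completed divided power envelope of $(d)$, and $\phi$ extends to a Frobenius lift on it \cite[Corollary 2.39]{BS22}. Let $\Fil^iS$ be the closure of the ideal generated by the $d^n/n!$ with $n\geqslant i$. Put $\Fil^iA=d^iA$ and
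\[
J=\Fil^{p-1}S.
\]
Every $x\in\Fil^1S$ satisfies $x^p\in pS$, so $\Fil^1S$ lies in the Jacobson radical.

\begin{lem}\label{lem:S}
The following hold.
\begin{enumerate}
\item $A/d^i=S/\Fil^iS$ for $0\leqslant i\leqslant p$. In particular $S=A+J$.
\item $\phi(d)\in pS^\times$ and $\phi(J)\subseteq p^{p-1}S$.
\item $A$ is a $p$-adically closed subring of $S$, and there is a natural map $S\to\varprojlim_nA[1/p]/d^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Before completion, the map is surjective because $n!$ is a unit for $n<p$, and injective because $A\cap d^iA[1/p]=d^iA$. Completion does not change the $p$-complete quotient $A/d^i$.

(2) We have $\phi(d)/p=\delta(d)+d^p/p$, where $\delta(d)$ is a unit and $d^p/p\in\Fil^1S$. Hence $\phi(d^n/n!)$ is a multiple of $p^n/n!$, which has valuation at least $p-1$ when $n\geqslant p-1$.

(3) The image of $A[d^l/l!:l\geqslant 0]$ in $A[1/p]/d^n$ lies in the $p$-complete module $\frac1{n!}(A/d^n)$. This gives the map, and shows that the preimage of $p^nn!\,S$ in $A$ lies in $(p^n,d^n)$. So $A\to S$ is injective, and a sequence in $A$ which converges in $S$ converges $(p,d)$-adically in $A$. The two limits agree since $d^p\in pS$.
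\end{proof}

\subsection{Windows and split modules}

\begin{defn}
Let $B$ be $A$ or $S$. A \emph{window} over $B$ is a filtered $B$-module $N$ with a $\phi$-semilinear endomorphism $\varphi$ which admits an \emph{adapted basis}: a filtered basis $(e_\nu,r_\nu)$ with $0\leqslant r_\nu\leqslant h$ such that the $\phi(d)^{-r_\nu}\varphi(e_\nu)$ form a basis of $N$. Morphisms are linear maps respecting $\Fil^\bullet$ and $\varphi$.
\end{defn}

Writing $e$ for the row vector $(e_\nu)$, the condition reads
\[
\varphi(e)=eY\Lambda,\qquad Y\in\GL_n(B),\qquad\Lambda=\mathrm{diag}(\phi(d)^{r_\nu}).
\]
Windows can be base changed along $A\to S_A$ and along maps of transversal prisms, using the tensor product filtration. Adapted bases remain adapted.

\begin{defn}
A Breuil--Kisin module $\fM$ is \emph{split} if there are a basis $(e_\nu)$ of $\phi^*\fM$ and integers $0\leqslant r_\nu\leqslant h$ such that the $d^{-r_\nu}\varphi_{\fM}(e_\nu)$ form a basis of $\fM$.
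\end{defn}

This notion makes sense over any prism with principal ideal and is stable under base change. It implies that $(e_\nu,r_\nu)$ is a filtered basis for the Nygaard filtration.

\begin{prop}\label{prop:approx}
The functors
\[
\{\text{split Breuil--Kisin modules over }A\}\xrightarrow{\ \phi^*\ }\{\text{windows over }A\}\xrightarrow{\ -\otimes_AS\ }\{\text{windows over }S\}
\]
are equivalences. Here $\phi^*\fM$ has the Nygaard filtration and the Frobenius $x\mapsto1\otimes\varphi_{\fM}(x)$.
\end{prop}

\begin{proof}
Given a window $N$ over $A$, let $\fM=\sum_id^{-i}\Fil^iN\subseteq N[1/d]$. It has basis $(d^{-r_\nu}e_\nu)$, so $\varphi$ linearizes to an isomorphism $\phi^*\fM\to N$. Composing with $N\subseteq\fM$ makes $\fM$ a split Breuil--Kisin module, and this construction is inverse to the first functor.

For the second functor, let $\Lambda$ and $\Lambda'$ be two diagonal matrices as above. Their exponents differ by at most $p-2$, so Lemma \ref{lem:S}(2) gives
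\begin{equation}\label{eq:contract}
\Lambda'\phi(b)\Lambda^{-1}\in p\Mat(S)\qquad\text{for all }b\in\Mat(J).
\end{equation}

\emph{Full faithfulness.} Take windows over $A$ with matrices $Y\Lambda$ and $Y'\Lambda'$. A morphism between their base changes is a matrix $g$ over $S$ which is filtered, in the sense that $g_{\mu\nu}\in\Fil^{r_\nu-r'_\mu}S$, and is fixed by the additive operator
\[
U(g)=Y'\Lambda'\phi(g)\Lambda^{-1}Y^{-1}.
\]
Suppose that $g=a+p^kb$ with $a\in\Mat(A)$ and $b\in\Mat(J)$, as we can arrange for $k=0$. Then $a$ is filtered over $S$, hence over $A$ by Lemma \ref{lem:S}(1), and so $U(a)\in\Mat(A)$. By \eqref{eq:contract},
\[
g=U(a)+p^kU(b)\in\Mat(A)+p^{k+1}\Mat(S)=\Mat(A)+p^{k+1}\Mat(J).
\]
By induction this holds for all $k$. As $A$ is closed in $S$, the matrix $g$ has entries in $A$, and it is filtered over $A$ as before.

\emph{Essential surjectivity.} Let $e$ be an adapted basis of a window over $S$, with matrix $Y\Lambda$, and let $g\in1+p^k\Mat(J)$. Both $g$ and $g^{-1}$ are congruent to $1$ modulo $J$, hence filtered. Moreover
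\begin{equation}\label{eq:change}
\varphi(eg)=(eg)Y_g\Lambda,\qquad Y_g=g^{-1}Y\cdot\Lambda\phi(g)\Lambda^{-1}\equiv g^{-1}Y\pmod{p^{k+1}}
\end{equation}
by \eqref{eq:contract}. So $eg$ is again adapted.

Now suppose that $Y=a+p^kb$ with $a\in\Mat(A)$ and $b\in\Mat(J)$, as we can arrange for $k=0$. Then $a$ is invertible. Taking $g=Ya^{-1}$ gives $Y_g\equiv a$ modulo $p^{k+1}$, so $Y_g$ has the same form with $k+1$ in place of $k$. Repeat this step. The product of the matrices $g$ converges in $1+\Mat(J)$, and gives an adapted basis whose matrix $Y$ lies in the closure of $\Mat(A)$, that is, in $\Mat(A)$. It is invertible over $A/d=S/\Fil^1S$, hence over $A$, so it defines the required window over $A$.
\end{proof}

\section{The functor \texorpdfstring{$\DD$}{Dcrys}}

In this section we recall the functor $\DD$, prove that every prismatic $F$-crystal of height at most $h$ is lff, and show that $\DD$ is an equivalence. Local systems play no role.

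\subsection{Definitions}\label{ss:def}
Fix a small open $\Spf(R)$. Let $\cC$ be the full subcategory of prisms over $R$ which are transversal and admit a morphism from $(\fS,(E))$. It contains $\Ainf$, and $S_{\Ainf}=\Acrys$. The prism $\fS$ covers the final object of $R_\prism$, and the terms of its \v{C}ech nerve are $(p,E)$-completely flat over $\fS$ \cite[\S\S3.1, 3.3]{DLMS24}, so they lie in $\cC$. By descent, an object of $\Vect^\varphi_{[0,h]}(R_\prism)$ is the same as a family of Breuil--Kisin modules over the objects of $\cC$, compatible with base change. From now on we write
\[
S=S_{\fS}=\Big\{\sum_na_nE^n/n!\ :\ a_n\in R,\ a_n\to0\Big\}\ \subseteq\ P=R[1/p][[E]].
\]

\subsubsection{Fontaine--Laffaille modules}
Crystals are taken in vector bundles. A crystal $\cF$ on $R$ is a finite projective module $M=\cF(R)$ with a topologically quasi-nilpotent integrable connection $\nabla$. For $A\in\cC$, let $\cF(S_A)$ be its value on the divided power thickening $S_A\to A/d$. A morphism $\fS\to A$ gives a Frobenius-equivariant lift $R\to S_A$ of $R\to A/d$, and hence an identification $\cF(S_A)=M\otimes_RS_A$.

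A \emph{Fontaine--Laffaille module} on $\fX$ is an $F$-crystal $\cF$ with a filtration of its value on $\fX$ such that, on each small open:
\begin{itemize}
\item $\Fil^0M=M$, $\Fil^{h+1}M=0$, and the graded pieces are projective;
\item (Griffiths transversality) $\nabla(\Fil^iM)\subseteq\Fil^{i-1}M\otimes\Omega^1_R$;
\item (strong divisibility) the $R$-span of $\sum_ip^{-i}\varphi(\Fil^iM)$ is $M$.
\end{itemize}
We call $\cF$ \emph{free} on $R$ if $M$ has a filtered basis $(\bar e_\nu,r_\nu)$ over $R$, where $\Fil^1R=0$. This holds Zariski locally. Strong divisibility then says that the $p^{-r_\nu}\varphi(\bar e_\nu)$ form a basis of $M$.

If $\cF$ is free, then $\cF(S_A)$ with the tensor product filtration is a window over $S_A$. By Taylor's formula and Griffiths transversality, this filtration does not depend on the lift $R\to S_A$. So $w(\cF)=(\cF(S_A))_{A\in\cC}$ belongs to the category $\mathbf{Win}(R)$ of families of windows over the rings $S_A$ which are compatible with base change.

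\subsubsection{The crystalline realization}
A prismatic $F$-crystal $\cE$ has an associated $F$-crystal $\cE^\crys$ \cite[Example 4.7 and 4.12]{BS23}. Its value on a $p$-complete, $p$-torsion-free divided power thickening $B\to\bar B$ with a Frobenius lift is $\cE(B,(p))$, where $B/p$ is an $R$-algebra through the $p$-th power map $\bar B\to B/p$. For $A\in\cC$ the map $\phi\colon(A,(d))\to(S_A,(p))$ is a morphism of prisms over $R$. Hence
\begin{equation}\label{eq:crys}
\cE^\crys(S_A)=\phi^*\cE(A)\otimes_AS_A,
\end{equation}
naturally in $A$ and compatibly with Frobenius.

For $\cE$ in $\Vect^\varphi_{[0,h]}(R_\prism)$ we put
\[
\fM=\cE(\fS),\qquad N=\phi^*\fM,\qquad M=\cE^\crys(R).
\]
Then \eqref{eq:crys} gives $M\otimes_RS=N\otimes_{\fS}S$. By Lemma \ref{lem:S}(1),
\begin{equation}\label{eq:trunc}
N/E^iN=M\oplus EM\oplus\dots\oplus E^{i-1}M\qquad(1\leqslant i\leqslant p).
\end{equation}

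\begin{defn}[{\cite{IKY25}}]\label{defn:D}
$\DD(\cE)$ is the $F$-crystal $\cE^\crys$, with $\Fil^iM$ the image of the Nygaard filtration $\Fil^iN$ in $N/E=M$.
\end{defn}

This commutes with shrinking $\Spf(R)$, since the induced map on Breuil--Kisin prisms is flat. We check below that it is independent of the framing. In \cite{IKY25} the functor is described both in this way and by means of stacks; see Remark \ref{rem:stacks}.

\subsection{Differentiating maps of prisms}
For a crystal $\cF$ with $M=\cF(R)$, put
\[
\cF_P=\cF(S)\otimes_SP=M\otimes_RP,\qquad\cF_{\mathrm{dR}}=\cF(\Acrys)\otimes_{\Acrys}\Bdr.
\]
Write $\partial_j=\partial/\partial t_j$. On $\cF_P$ we have the operators $\nabla_0=1\otimes u\,d/du$ and $\nabla_j=\nabla(t_j\partial_j)\otimes1+1\otimes t_j\partial_j$ for $1\leqslant j\leqslant m$.

Choose compatible systems of $p$-power roots $t_0^\flat,t_1^\flat,\dots,t_m^\flat$ of $p,t_1,\dots,t_m$ in $\check R$, and a compatible system $\epsilon$ of primitive $p$-power roots of unity. Let $\alpha\colon\fS\to\Ainf$ be the morphism of $\cC$ with $t_l\mapsto[t_l^\flat]$ for $0\leqslant l\leqslant m$. For $0\leqslant j\leqslant m$ and $a\in\Z$, let $\alpha_{j,a}$ be the morphism obtained on replacing $t_j^\flat$ by $\epsilon^at_j^\flat$. Each of these induces compatible maps $S\to\Acrys$ and $P\to\Bdr$, and so a map $\cF_P\to\cF_{\mathrm{dR}}$, which we denote by the same letter.

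Both $\alpha(E)$ and $\tau=\log[\epsilon]$ generate $\xi\Bdr$, and $R[1/p]\to\check R[1/p]$ is injective. So for an element $x$ of a finite projective $P$-module $V$,
\begin{equation}\label{eq:strict}
x\in E^nV\iff x\otimes1\in\xi^n(V\otimes_{P,\alpha}\Bdr).
\end{equation}

\begin{lem}\label{lem:taylor}
For each $n\geqslant1$ there are rational numbers $c_0,\dots,c_{n-1}$ such that, for all $\cF$, all $j$ and all $x\in\cF_P$,
\[
\tau\,\alpha(\nabla_jx)\equiv\sum_{a=0}^{n-1}c_a\,\alpha_{j,a}(x)\pmod{\xi^n\cF_{\mathrm{dR}}}.
\]
\end{lem}

\begin{proof}
The maps $\alpha$ and $\alpha_{j,a}$ agree on all coordinates except $t_j$, where they differ by the factor $\exp(a\tau)$. The transition maps of a crystal are given by Taylor's formula, and $t_j^l\partial_j^l/l!=\binom{t_j\partial_j}{l}$. Hence
\[
\alpha_{j,a}(x)=\sum_{l\geqslant0}(\exp(a\tau)-1)^l\,\alpha\Big(\tbinom{\nabla_j}{l}x\Big)=\sum_{l\geqslant0}\frac{(a\tau)^l}{l!}\,\alpha(\nabla_j^lx).
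\]
Modulo $\xi^n$ this is a polynomial in $a$ of degree less than $n$. Lagrange interpolation expresses its linear coefficient through its values at $0,\dots,n-1$.
\end{proof}

\subsection{The Nygaard filtration is graded}\label{ss:key}

\begin{prop}\label{prop:key}
Let $\cE$ be an object of $\Vect^\varphi_{[0,h]}(R_\prism)$.
\begin{enumerate}
\item $\cE$ is lff, and $\DD(\cE)$ is a Fontaine--Laffaille module, independent of the framing.
\item $\fM$ is split if and only if $\DD(\cE)$ is free. In that case \eqref{eq:crys} is an isomorphism of windows for every $A\in\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cF=\cE^\crys$. We regard $M$ and $N$ as contained in $\cF_P=M\otimes_RP=N\otimes_{\fS}P$, and set
\[
G^i=\{x\in\cF_P:\varphi_{\fM}(x)\in E^i(\fM\otimes_{\fS}P)\}.
\]
Since $\fS\cap E^iP=E^i\fS$, we have $N\cap G^i=\Fil^iN$.

\emph{Step 1: $\nabla_jG^i\subseteq G^{i-1}$ for $0\leqslant j\leqslant m$ and $i\geqslant1$.} Let $x\in G^i$. Each $\alpha_{j,a}$ is a morphism of prisms, so it commutes with the linear Frobenius $\varphi_{\cE}\colon\phi^*\cE\to\cE$. Thus $\varphi_{\cE}(\alpha_{j,a}(x))$ is divisible by $\xi^i$ in $\cE(\Ainf)\otimes\Bdr$. By Lemma \ref{lem:taylor}, so is $\tau\,\alpha(\varphi_{\fM}(\nabla_jx))$. Now \eqref{eq:strict} gives $\nabla_jx\in G^{i-1}$.

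\emph{Step 2: the grading.} By Step 1, $G^i$ is stable under $Eu^{-1}\nabla_0=E\,d/dE$; note that $u$ is a unit in $P$. This operator acts on $E^lM[1/p]$ as multiplication by $l$. So a finite sum $\sum_lE^lx_l$ with $x_l\in M$ lies in $G^i$ if and only if each term does, that is, if and only if $x_l\in G^{i-l}$ for all $l$. Since $G^i\supseteq E^i\cF_P$, the decomposition \eqref{eq:trunc} gives
\[
\Fil^iN/E^iN=\bigoplus_{l=0}^{i-1}E^l(M\cap G^{i-l})\qquad(1\leqslant i\leqslant p).
\]
Reducing modulo $E$, we find $\Fil^iM=M\cap G^i$ for $i\leqslant p$. Therefore
\begin{equation}\label{eq:graded}
\Fil^hN/E^hN=\bigoplus_{l=0}^{h-1}E^l\Fil^{h-l}M.
\end{equation}
The bound on the height gives $\varphi_{\fM}(\Fil^hN)=E^h\fM$ and $\Fil^{h+1}N\subseteq EN$, so $\Fil^{h+1}M=0$. The operators $\nabla_1,\dots,\nabla_m$ preserve $M$, so Step 1 gives Griffiths transversality.

\emph{Step 3: projectivity.} Let $Q=N/\Fil^hN$. There is an exact sequence
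\[
0\to Q\xrightarrow{\ \varphi_{\fM}\ }\fM/E^h\xrightarrow{\ E^h\varphi_{\fM}^{-1}\ }N/E^h\to Q\to0
\]
whose middle terms are finite projective over $R$. Hence $\Ext_R^i(Q,-)=\Ext_R^{i+2}(Q,-)$ for $i\geqslant1$. As $R$ has finite global dimension, $Q$ is projective. But $Q\cong\bigoplus_{i=1}^hM/\Fil^iM$ by \eqref{eq:graded}. So every $M/\Fil^iM$ is projective, and so are the graded pieces of $M$.

\emph{Step 4: adapted bases.} If $\fM$ is split, a filtered basis of $N$ reduces to one of $M$. Conversely, let $(\bar e_\nu,r_\nu)$ be a filtered basis of $M$; by Step 3, one exists after shrinking $\Spf(R)$. Since $S=\fS+J$, there are $e_\nu\in N$ with $e_\nu\equiv\bar e_\nu$ modulo $J(N\otimes S)$. They form a basis of $N$ by Nakayama's lemma, and \eqref{eq:graded} says that
\[
\Fil^hN=\bigoplus_\nu E^{h-r_\nu}\fS\,e_\nu.
\]
Applying $E^{-h}\varphi_{\fM}$ shows that the $E^{-r_\nu}\varphi_{\fM}(e_\nu)$ form a basis of $\fM$. Thus $\fM$ is split. As $\fS$ covers the final object, $\cE$ is lff.

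The basis $e$ of the window $N\otimes S$ is adapted, and $\bar e=eg$ with $g\in1+\Mat(J)$. By \eqref{eq:change}, $\bar e$ is adapted as well. So the matrix expressing the $p^{-r_\nu}\varphi(\bar e_\nu)$ in the basis $\bar e$ lies in $\GL_n(S)\cap\Mat(R[1/p])=\GL_n(R)$. This is strong divisibility for the chosen framing. Also, the filtrations on $M\otimes_RS$ and $N\otimes_{\fS}S$ agree, having the common filtered basis $\bar e$. Base change along any morphism $\fS\to A$ now gives (2).

Finally, take $A=\Ainf$ and reduce modulo $\Fil^1\Acrys$. We see that $\Fil^iM$ is the intersection of $M$ with the image of $\Fil^i\phi^*\cE(\Ainf)$ in $M\otimes_R\check R$. This description does not involve the framing, which completes the proof of (1).
\end{proof}

In particular Definition \ref{defn:D} glues to a functor on $\fX$.

\subsection{The equivalence}

\begin{thm}\label{thm:D}
The functor $\DD\colon\Vect^\varphi_{[0,h]}(\fX_\prism)\to\FL(\fX_\crys)$ is an equivalence.
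\end{thm}

\begin{proof}
Both sides are Zariski stacks. By Proposition \ref{prop:key}, it suffices to show that on a small open the first of the functors
\[
\{\cE\text{ with }\fM\text{ split}\}\xrightarrow{\ \DD\ }\{\text{free Fontaine--Laffaille modules}\}\xrightarrow{\ w\ }\mathbf{Win}(R)
\]
is an equivalence. The composite is $\cE\mapsto(\phi^*\cE(A)\otimes_AS_A)_A$, by Proposition \ref{prop:key}(2). It is an equivalence by Proposition \ref{prop:approx}, applied to every $A\in\cC$. So it remains to see that $w$ is fully faithful. It is faithful because $M\subseteq\cF(S)$.

Let $(f_A)\colon w(\cF)\to w(\cF')$ be a morphism. It is determined by $f_{\fS}$, hence by the induced map $f\colon\cF_P\to\cF'_P$. For all $j$ and $a$ we have $\alpha_{j,a}\circ f=f_{\Ainf}\circ\alpha_{j,a}$. By Lemma \ref{lem:taylor} and \eqref{eq:strict}, $f$ commutes with every $\nabla_j$ modulo every power of $E$, so it commutes with every $\nabla_j$.

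The kernel of $\nabla_0$ on $M'\otimes_RS$ is $M'$. Hence $f=f_0\otimes1$ for a linear map $f_0\colon M\to M'$, and $f_0$ is horizontal since it commutes with $\nabla_1,\dots,\nabla_m$. It respects Frobenius, being a restriction of $f_{\fS}$. It respects the filtrations, being the reduction of $f_{\fS}$ modulo $\Fil^1S$. Thus $(f_A)=w(f_0)$.
\end{proof}

\section{Relationship to \texorpdfstring{$F$}{F}-gauges and local systems}\label{s:three}

It remains to treat the other arrows of \eqref{eq:diagram} and to check commutativity.

\subsection{The main result and its reduction}

\begin{thm}\label{thm:main}
For every smooth formal $W$-scheme $\fX$, the diagram \eqref{eq:diagram} is $2$-commutative and consists of $\Z_p$-linear equivalences.
\end{thm}

We first state the one result on local systems that we import. By \cite[Definition 1.1 and Proposition 1.4]{DLMS24}, a \emph{completed prismatic $F$-crystal of height at most $r$} on a small $R$ consists of:
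\begin{itemize}
\item a finite torsion-free $\fS$-module $\fM$ such that $\fM[1/E]^\wedge_p$ is projective over $\fS[1/E]^\wedge_p$ and $\fM=\fM[1/p]\cap\fM[1/E]^\wedge_p$;
\item a linear map $\varphi_{\fM}\colon\phi^*\fM\to\fM$ with cokernel killed by $E^r$;
\item a Frobenius-equivariant descent datum on the \v{C}ech nerve of $\fS$.
\end{itemize}
These are another description of the objects of $\Vect^{\varphi,\mathrm{an}}_{[0,r]}(R_\prism)$ (see \cite[Remark 1.5]{DLMS24}), and those with $\fM$ projective form $\Vect^\varphi_{[0,r]}(R_\prism)$.

\begin{thm}[{\cite[Theorem 1.2 and \S3.4]{DLMS24}, \cite[Theorem A]{GR24}}]\label{thm:input}
For every $r\geqslant0$, the functor $T_\et$ is an equivalence from completed prismatic $F$-crystals of height at most $r$ on $R$ to crystalline $\Z_p$-local systems on $R[1/p]$ with Hodge--Tate weights in $[0,r]$.
\end{thm}

We deduce Theorem \ref{thm:main} from the following three statements, which are proved in turn below.

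\begin{prop}\label{prop:gauge}
The functor $\RX\colon\Vect_{[0,h]}(\fX^\syn)\to\Vect^\varphi_{[0,h]}(\fX_\prism)$ is an equivalence.
\end{prop}

\begin{prop}\label{prop:etale}
There is a natural isomorphism $T_\et\simeq T_\crys\circ\DD$ on $\Vect^\varphi_{[0,h]}(\fX_\prism)$.
\end{prop}

\begin{prop}\label{prop:proj}
For a completed prismatic $F$-crystal of height at most $h$, the module $\fM$ is projective.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All the functors are $\Z_p$-linear, and all the categories are Zariski stacks. The two inclusions are equivalences by Propositions \ref{prop:key} and \ref{prop:proj}. The functors $\DD$, $\RX$ and $T_\et$ are equivalences by Theorem \ref{thm:D}, Proposition \ref{prop:gauge} and Theorem \ref{thm:input}. The upper triangle commutes by definition, and the lower one by Proposition \ref{prop:etale}. Hence the two remaining arrows are equivalences.
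\end{proof}

\subsection{Proof of Proposition \ref{prop:gauge}}
Both $F$-gauges and $F$-crystals satisfy quasi-syntomic descent. We recall their description over a quasiregular semiperfectoid ring $T$ which is quasi-syntomic over $\fX$ \cite[\S5.5, \S6.1 and Remark 6.3.4]{Bha23}. Let $(\prism_T,(d))$ be the initial prism of $T$, filtered by $\Fil^i\prism_T=\phi^{-1}(d^i\prism_T)$. A vector bundle on $T^\syn$ is a filtered $\prism_T$-module $L$, which is a direct summand of one with a filtered basis, together with an isomorphism
\[
\varphi_L\colon\widetilde L\to L,\qquad\widetilde L=\sum_i\prism_T\cdot(d^{-i}\otimes\Fil^iL)\subseteq(\phi^*L)[1/d].
\]
The forgetful functor sends it to $(L,\varphi_L[1/d])$.

If $(l_\nu,r_\nu)$ is a filtered basis of $L$, then $(d^{-r_\nu}\otimes l_\nu)$ is a basis of $\widetilde L$. Comparing coefficients gives
\[
\Fil^iL=\{x\in L:1\otimes x\in d^i\widetilde L\}.
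\]
This identity passes to direct summands, so it holds for every $L$. Its right side equals $\{x:\varphi_L(1\otimes x)\in d^iL\}$. Thus every Frobenius-equivariant map is filtered, and the forgetful functor is fully faithful over every $T$.

It therefore suffices to lift a given $\cE$ locally in the quasi-syntomic topology. By Proposition \ref{prop:key} we may assume that $\fM$ is split. Let $T$ be the perfectoid quasi-syntomic cover of $R$ obtained by adjoining compatible $p$-power roots of $p,t_1,\dots,t_m$. There is a morphism $\fS\to\prism_T$, so $L=\cE(\prism_T)$ is split, say by $(e_\nu,r_\nu)$. As $\phi$ is bijective on $\prism_T$, we have $e_\nu=1\otimes l_\nu$ for a basis $(l_\nu)$ of $L$. Declare $(l_\nu,r_\nu)$ to be a filtered basis. Then Frobenius maps $\widetilde L$ isomorphically onto $L$, which gives the lift.\qed

\begin{rem}\label{rem:stacks}
In the stack-theoretic description of $\DD$ in \cite[\S2.2]{IKY25}, one pulls back the $F$-gauge of $\cE$ along the filtered de Rham point, and uses an isomorphism between the de Rham and crystalline points of the prismatization. This can be compared with Definition \ref{defn:D} over the perfectoid cover $T$. There the filtered de Rham point is given by $\phi\colon\prism_T\to\prism_T/d=T$, with $\Fil^1T=0$. So the pullback of $L$ is $\phi^*L/d$ with the image of the Nygaard filtration. The two points are uniquely isomorphic, because the Witt vectors of $T$ have no $p$-torsion. Hence the identification of $\phi^*L/d$ with $\cE^\crys(T)$ is the reduction of \eqref{eq:crys}, and the two descriptions agree.
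\end{rem}

\subsection{Proof of Proposition \ref{prop:etale}}\label{ss:etale}
Work on a small open on which $\fM$ is split, and put $\fN=\cE(\Ainf)$ and $\cF=\DD(\cE)$. Let $C^+$ be the tilt of $\check R$ and let $C=C^+[1/t_0^\flat]$. Then $C^+$ is integrally closed in $C$, and we have $\Ainf=W(C^+)$ and $\Ainf[1/\xi]^\wedge_p=W(C)$. Consider the maps
\[
\Hom_\varphi(\fN,W(C))\longleftarrow\Hom_\varphi(\fN,\Ainf)\longrightarrow\Hom_{\varphi,\Fil}(\cF(\Acrys),\Acrys).
\]
The first is the inclusion, and the second is base change along $\phi\colon\Ainf\to\Acrys$ followed by \eqref{eq:crys}. By the definitions of the two realizations, the left term is the Galois representation dual to $T_\et(\cE)$ \cite[\S3.4]{DLMS24}, and the right term is the one dual to $T_\crys(\cF)$ (\cite[II]{Fal89}, \cite[\S4]{Tsu20}). Both maps are natural in $\cE$ and $\check R$, and do not involve the framing. So they are Galois-equivariant and compatible with restriction, and it suffices to show that they are bijective.

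The second map is bijective by Proposition \ref{prop:key}(2) and the full faithfulness in Proposition \ref{prop:approx}, applied to the split modules $\fN$ and $\Ainf$.

The cokernel of the first embeds in $\Hom_\varphi(\fN,W(C)/W(C^+))$. The module $W(C)/W(C^+)$ is $p$-torsion-free and $p$-adically separated, with reduction $C/C^+$. So it suffices to show that $\Hom_\varphi(\fN,C/C^+)=0$. Let $z_1,\dots,z_n\in C$ represent the images of a basis under such a map. Compatibility with Frobenius gives $z_\nu^p\in C^++\sum_\mu C^+z_\mu$. Hence $C^+[z_1,\dots,z_n]$ is a finite $C^+$-module, and every $z_\nu$ lies in $C^+$.\qed

\subsection{Proof of Proposition \ref{prop:proj}}
The Frobenius of $\fS$ is flat, so $\phi^*\fM$ is torsion-free of the same rank as $\fM$, and $\varphi_{\fM}$ is injective. Thus multiplication by $E^h$ on $\phi^*\fM$ factors through $\fM$.

Put $B=\fS/p$. This is a regular ring, and through $\phi$ it is free over itself on the monomials in $u,t_1,\dots,t_m$ with exponents less than $p$. Fix $i\geqslant1$ and let $Q=\Ext^i_B(\fM/p,B)$. Since $(\fM/p)[1/u]$ is projective, a power of $u$ kills $Q$. Suppose that $Q\neq0$, and let $a\geqslant1$ be minimal with $u^aQ=0$.

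By flatness $\phi^*Q=\Ext^i_B(\phi^*\fM/p,B)$. So multiplication by $u^h$ on $\phi^*Q$ factors through $Q$, and $u^{a+h}$ kills $\phi^*Q$. On the other hand, choose $x\in Q$ with $u^{a-1}x\neq0$. Then
\[
u^{pa-1}\otimes x=u^{p-1}\otimes u^{a-1}x\neq0\quad\text{in }\phi^*Q,
\]
because $u^{p-1}$ is one of the basis monomials. This is impossible, as $pa-1\geqslant a+p-2=a+h$.

Hence $\Ext^i_B(\fM/p,B)=0$ for all $i\geqslant1$, and $\fM/p$ is projective because $B$ is regular. As $\fM$ is $p$-torsion-free and $p$ lies in the Jacobson radical of $\fS$, the module $\fM$ is projective.\qed

\end{document}
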